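\documentclass[letterpaper,12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumerate,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{open}[theorem]{Open Problem}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{The Structure of Neighborly Metrizable Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A consistent path system in a graph is {\em neighborly} if every edge is one of its paths. The graph is {\em neighborly metrizable} if each such system consists of shortest paths for some positive edge lengths. Chudnovsky, Cizma and Linial asked which graphs have this property. We prove a structure theorem for the whole class: its connected members are built by $1$-joins from graphs whose tree-independence number is at most an absolute constant. In particular, their rank-width is bounded by a polynomial in their clique number. We also show that a $2$-connected triangle-free graph containing $K_{2,5}$ is neighborly metrizable if and only if it is distance-hereditary, and that no finite list of forbidden induced subdivisions defines the class.
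\end{abstract}

\section{Introduction}
Suppose that a route is chosen between every two vertices of a graph, so that each part of a chosen route is again a chosen route. Shortest paths behave in this way. When does this behavior force the routes to be shortest paths for some edge lengths? Cizma and Linial \cite{CL} call a graph {\em metrizable} if it always does. An arbitrary system of routes may ignore most of the edges, so a single bad subgraph makes a graph non-metrizable, whatever the rest of it looks like. To study the geometry of the graph itself, one asks that every edge be the chosen route between its ends. The graphs in which all such systems are geodesic are called {\em neighborly metrizable}.

Metrizable graphs are by now well understood. They are defined by finitely many forbidden topological minors \cite{CL}. Chudnovsky, Cizma and Linial \cite{CCL} found their structure, and deduced that a large $2$-connected metrizable graph becomes outerplanar upon deleting one vertex. Wang \cite{W} classified the metrizable theta graphs, and Liu, Zhang and Li \cite{LZL} completed the classification and gave a quadratic recognition algorithm. For the version with unique shortest paths see \cite{Bo,CCL2}.

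The last open problem of \cite{CCL} asks for a characterization of neighborly metrizable graphs, and to our knowledge no structure theorem for them was known. This class is much larger. It contains all complete graphs, so it excludes no minor. It also contains all distance-hereditary graphs and all proper interval graphs, which are dense in quite different ways. Distance-hereditary graphs fall apart along complete bipartite edge cuts, while proper interval graphs are made of overlapping cliques. We show that a combination of these two patterns covers the entire class. After a neighborly metrizable graph is cut along its complete bipartite edge cuts, each piece has a tree decomposition whose bags have bounded independence number. No assumption is made on the degrees or on the clique number.

\section{Preliminaries and Overview}
Graphs are finite and simple, and we identify a vertex set with the subgraph it induces. Two disjoint sets are {\em complete} to each other if all edges between them are present, and {\em anticomplete} if none is. We write $N(X)$ for the set of vertices outside $X$ with a neighbor in $X$, and $N[X]=N(X)\cup X$. The independence and clique numbers are denoted by $\alpha$ and $\omega$. The graph $\Theta_{a,b,\dots}$ consists of internally disjoint paths of lengths $a,b,\dots$ with the same two ends.

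A {\em neighborly system} in a connected graph $G$ chooses one path $P(u,v)=P(v,u)$ between every two vertices, so that
\begin{enumerate}[1)]
\item every subpath of a chosen path is chosen, and
\item every edge is chosen.
\end{enumerate}
Chosen paths are therefore induced. A function $w:E(G)\to\mathbb R_{>0}$ {\em induces} the system if every chosen path is $w$-shortest, with ties allowed. We say that $G$ is {\em neighborly metrizable}, or {\em NM}, if each of its neighborly systems is induced by some $w$. A disconnected graph is NM if its components are.

Let $(X,Y)$ be a partition of the vertices of a connected graph $G$. The {\em frontier} of each side is the set of its vertices that have a neighbor on the other side. The partition is a {\em split} if $|X|,|Y|\ge2$ and the frontiers $A\subseteq X$ and $B\subseteq Y$ are complete to each other \cite{Cu}. In this case $G$ is the {\em $1$-join} of its smaller connected induced subgraphs $X\cup\{b\}$ and $Y\cup\{a\}$, where $a\in A$ and $b\in B$.

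The {\em tree-independence number} of $G$ is the least $k$ for which $G$ has a tree decomposition whose bags all have independence number at most $k$ \cite{DMS,Y}. It equals $1$ exactly for chordal graphs. Our main result is the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $K$ such that every connected neighborly metrizable graph is obtained by repeated $1$-joins from graphs of tree-independence number at most $K$.
\end{theorem}

Induced subgraphs of NM graphs are NM (Lemma~\ref{lem:extend}), so this follows by induction from a more precise statement.

\begin{theorem}\label{thm:dichotomy}
There is a constant $K$ such that for every connected NM graph $G$:
\begin{enumerate}[(i)]
\item If $G$ has an induced $K_{3,10}$, then $G$ has a split.
\item If $G$ has no induced $K_{3,10}$, then its tree-independence number is at most $K$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:width}
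Every NM graph $G$ has rank-width at most $(\omega(G)+1)^K$, and its chromatic number is bounded by a fixed polynomial in $\omega(G)$.
\end{corollary}

Both ingredients of Theorem~\ref{thm:main} are needed. A graph is {\em distance-hereditary} if each of its induced paths is a shortest path. Unit weights show that such graphs are NM. They include $K_{n,n}$, whose tree-independence number is $n$ \cite{DMS}, so the $1$-joins cannot be omitted. Next, list the vertices $v_1,\dots,v_n$ of a proper interval graph from left to right. Every induced path is monotone, so $w(v_iv_j)=|i-j|$ induces all neighborly systems. These graphs have unbounded clique-width \cite{GR}, or equivalently unbounded rank-width. Hence the pieces in Theorem~\ref{thm:main} cannot be restricted to cliques and graphs of bounded treewidth.

For triangle-free blocks we obtain an exact answer outside a class of bounded treewidth.

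\begin{theorem}\label{thm:trianglefree}
A $2$-connected triangle-free graph that contains $K_{2,5}$ is NM if and only if it is distance-hereditary. Consequently, every block of a triangle-free NM graph is distance-hereditary or has treewidth less than $3^K$.
\end{theorem}

Finally, the finite obstruction theorem of \cite{CL} has no neighborly analog.

\begin{theorem}\label{thm:infinite}
There is no finite family $\mathcal F$ such that a graph is NM if and only if it has no induced subdivision of a member of $\mathcal F$.
\end{theorem}

The idea behind Theorem~\ref{thm:dichotomy}(i) is that paths of length two inside a complete bipartite subgraph can be chosen so as to force prescribed inequalities between edge weights (Lemma~\ref{lem:pair}). Any path that prevents a split contradicts some of these inequalities. For (ii) we show that if two anticomplete connected sets both attach to every vertex of an independent set, then each contains a vertex adjacent to a fixed fraction of that set (Lemma~\ref{lem:fraction}). From there we follow the outline that Chudnovsky, Hajebi, Lokshtanov and Spirkl \cite{CHLS} used for graphs with no three-path configuration. We find balanced separators that are dominated by few vertices, separate pairs of vertices, and combine the two. In our setting some pairs cannot be separated, but we lose no logarithmic factor.

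Section 3 contains the lemmas, Section 4 the proofs of the results above, and Section 5 some open questions. Appendix A gives certificates for four families of obstructions. No computer search is used.

\section{Lemmas}
We begin with three ways to build neighborly systems. The first is from \cite[Section 4]{CL}, and the second adapts the treatment of subdivisions in that paper.

\begin{lemma}\label{lem:extend}
Let $H$ be a connected induced subgraph with a neighborly system, and let $v\notin H$ have a neighbor $a\in H$. For $u\in H$, let $P(u,v)$ follow $P(u,a)$ up to its first vertex in $N(v)$ and then step to $v$. This extends the system to $H\cup\{v\}$. Consequently, induced subgraphs of NM graphs are NM.
\end{lemma}
\begin{proof}
If $u'\in H$ lies on $P(u,v)$, then $P(u',a)$ is a final segment of $P(u,a)$ and has the same first vertex in $N(v)$. So subpaths of chosen paths are chosen, and the edges at $v$ are clearly chosen. By repetition, a system on $H$ extends to the component containing $H$. Weights that induce the extension also induce the original system.
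\end{proof}

We call this operation {\em adding $v$ with target $a$}. It changes no earlier path, and $v$ is not internal to any path of the resulting system.

\begin{lemma}\label{lem:lift}
If an edge $e$ of $G$ lies in no triangle, then every neighborly system in $G/e$ lifts to one in $G$. Consequently, a subdivision of a graph that is not NM is not NM.
\end{lemma}
\begin{proof}
The edges of $G/e$ correspond bijectively to those of $G-e$. For $u,v\in G$, take the edges of the chosen path between their images, and add $e$ if it is needed to form a $uv$-path. This lift is unique, so it respects subpaths and edges. If $G$ arises from $G'$ by subdividing an edge once, apply this to one of the two new edges. Weights that induce the lifted system give weights for $G'$ by adding those of the two new edges.
\end{proof}

In most proofs below we build a neighborly system on an induced subgraph of an NM graph, let $w$ induce it, and reach a contradiction. We write $\dist$ for the resulting distance.

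Let $a,a'$ be vertices of a connected induced subgraph $H$. An {\em $(a,a')$-pair} consists of two nonadjacent common neighbors $p,p'\notin H$ of $a$ and $a'$.

\begin{lemma}\label{lem:pair}
Let $p,p'$ be an $(a,a')$-pair. Every neighborly system in $H$ extends to $H\cup\{p,p'\}$ so that any $w$ inducing the extension satisfies
\[ w(za)\le \dist(z,a') \]
for all $z\in H$ that are adjacent to $a$ and to neither $p$ nor $p'$.
\end{lemma}
\begin{proof}
Add $p$ and then $p'$, both with target $a$. Neither is internal to a chosen path, so we may redefine $P(p,p')=pa'p'$. The paths $zap$, $zap'$ and $pa'p'$ are chosen. Hence
\begin{align*}
w(za)+w(ap)&\le \dist(z,a')+w(a'p),\\
w(za)+w(ap')&\le \dist(z,a')+w(a'p'),\\
w(a'p)+w(a'p')&\le w(ap)+w(ap').
\end{align*}
The sum of these inequalities gives the claim.
\end{proof}

We refer to this extension as {\em adding an $(a,a')$-pair}. When several pairs are added, they are taken to be disjoint.

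A {\em frame} $(C,I,D)$ consists of three disjoint sets such that $C$ and $D$ are connected and anticomplete, $I$ is independent, and every vertex of $I$ has a neighbor in $C$ and a neighbor in $D$. A vertex $x\in I$ is {\em private} to $k\in C$ if $k$ is its only neighbor in $C$. If $C$ is inclusion-minimal for $I$ and $|C|\ge2$, then every non-cut vertex of $C$ has a private neighbor.

Suppose that $I=\{x_1,x_2,x_3,x_4\}$. The pairing $12|34$ {\em crosses in $C$} if every $x_1x_2$-path with interior in $C$ meets every $x_3x_4$-path with interior in $C$. The same terms apply to the other two pairings and to $D$.

\begin{lemma}\label{lem:zoo}
None of the following graphs is NM.
\begin{enumerate}[(a)]
\item A cycle $Z$ and one more vertex, whose neighbors cut $Z$ into paths, called {\em sectors}, such that at least three sectors have length at least $2$ and one of these has length at least $3$.
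\item Two disjoint graphs on $L\sqcup\{\ell_1,\ell_2,\ell_3\}$ and $R\sqcup\{r_1,r_2,r_3\}$, joined by the edges $\ell_2r_2$, $\ell_3r_3$ and by a path $\ell_1tr_1$ through a new vertex $t$. Here $L$ and $R$ are connected, each $\ell_i$ has a neighbor in $L$, and each $r_i$ has a neighbor in $R$.
\item A frame $(C,I,D)$ with $|I|=4$, in which one pairing crosses in $C$ and a different pairing crosses in $D$, and some non-cut vertex of $C$ has a private neighbor and no other neighbor in $I$.
\item A copy of $K_4$ and one more vertex, joined to its four vertices by internally disjoint paths of length $2$.
\end{enumerate}
\end{lemma}

The proof is in Appendix A. Note that $\Theta_{3,3,4}$ is of type (b) and $\Theta_{2,2,2,3}$ is of type (c). By Lemmas~\ref{lem:extend} and~\ref{lem:lift}, an NM graph has no induced subdivision of any of these graphs. We use this to analyze frames.

\begin{lemma}\label{lem:path}
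If $(C,I,D)$ is a frame in an NM graph, then $C$ contains an induced path in which at least $|I|/4$ vertices of $I$ have a neighbor.
\end{lemma}
\begin{proof}
We may assume that $C$ is minimal. Take a breadth-first spanning tree of $C$. Its root-to-leaf paths are induced and cover $C$, so we are done unless it has five leaves $k_1,\dots,k_5$. These are non-cut vertices of $C$, and so have private neighbors $x_1,\dots,x_5$. Replace $I$ by these five vertices, and make $D$ minimal for them.

Suppose first that every vertex of $D$ has at most three neighbors in $I$. Then $|D|\ge2$. Let $r$ be a non-cut vertex of $D$. After relabeling, $x_1$ is private to $r$, and $x_2,x_3$ are not adjacent to $r$. This gives an induced graph of type (b), with $L=C-\{k_1,k_2,k_3\}$, $\ell_i=k_i$, $R=D-r$, $(r_1,r_2,r_3)=(r,x_2,x_3)$ and $t=x_1$.

So we may assume that some $d\in D$ is adjacent to $x_1,\dots,x_4$. Let $C'\subseteq C$ be a minimal connected set containing $k_1,\dots,k_4$. Every non-cut vertex of $C'$ is one of these four, and every pairing crosses in $\{d\}$. By (c), no pairing crosses in $C'$. It follows that
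\begin{equation}\label{eq:three}
\text{for each $z\in C'$, some component of $C'-z$ contains at least three of the $k_i$.}
\end{equation}
Indeed, otherwise we could pair the $k_i$ so that no pair lies in one component, and this pairing would cross at $z$.

For a vertex $z$ of a block $B$ of $C'$, let $n_B(z)$ count the $k_i$ whose nearest vertex in $B$ is $z$. These numbers sum to $4$ over $B$, and they are positive by the minimality of $C'$. If $n_B(z)\ge3$, then \eqref{eq:three} gives another block $B'$ containing $z$ with $n_{B'}(z)\le1$. Moving from block to block in this way, we never return, so we reach a block $B$ in which all the numbers are at most $2$. The value $2$ contradicts \eqref{eq:three}. Thus $B=\{z_1,\dots,z_4\}$, where $z_i$ is nearest to $k_i$.

If, say, $z_1$ and $z_2$ were nonadjacent, then $12|34$ would cross. So $B$ is a $K_4$. By minimality, the rest of $C'$ consists of induced paths from $z_i$ to $k_i$. Now $C'\cup\{x_1,\dots,x_4,d\}$ is a subdivision of (d), a contradiction.
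\end{proof}

\begin{lemma}\label{lem:fraction}
Let $r$ be a positive integer. If $(C,I,D)$ is a frame in an NM graph and $|I|\ge208r$, then some vertex of $C$ has at least $r$ neighbors in $I$.
\end{lemma}
\begin{proof}
Suppose not. Applying Lemma~\ref{lem:path} on both sides, we may assume that $C$ and $D$ are induced paths and $|I|\ge13r$. Make $C$ minimal. Its ends $k,k'$ are distinct and have private neighbors $a,a'$. The path $aCa'$ and a shortest $aa'$-path through $D$ form an induced cycle $Z$. Discard from $I$ the vertex $a'$ and all neighbors of $k$. At least $12r$ vertices remain.

A {\em run} of $x\in I$ is a maximal subpath of $C$ consisting of neighbors of $x$. The {\em span} of $x$ is the smallest subpath containing all its runs. Each remaining $x$ has at most two runs. Otherwise $Z$ and $x$ form a graph of type (a), since the sector containing $a$ and $k$ has length at least $3$.

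We claim that, after shortening $C$ if necessary, four vertices of $I$ have pairwise disjoint nonempty spans. If this fails for $C$, then some three vertices meet all spans, so some $z\in C$ lies in at least $4r$ spans. More than $3r$ of the corresponding vertices are not adjacent to $z$, and each of them has exactly one run on each side of $z$. Keep only these vertices, and only the part of $C$ before $z$. Now every span is a run, so each vertex of $C$ lies in fewer than $r$ spans. Three vertices cannot meet all spans, and the claim follows.

Let $x_1,\dots,x_4$ have disjoint spans, in this order, and shorten $C$ so that it starts at the last neighbor of $x_1$. This vertex is a non-cut vertex of $C$, has $x_1$ as a private neighbor, and is adjacent to no other $x_i$. Both $13|24$ and $14|23$ cross in $C$, at the last neighbor of $x_2$. Make $D$ minimal for $x_1,\dots,x_4$. If $|D|=1$, then all pairings cross in $D$. Otherwise the pairing that matches private neighbors of the two ends of $D$ crosses in $D$. In either case we have a graph of type (c).
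\end{proof}

We turn to splits. Let $I$ be an independent set, and let $A$ be a set complete to $I$. An {\em ear} for $(I,A)$ consists of a vertex $x\in I$ and an induced path $y_0\dots y_m$ in $G-N[x]$, with $m\ge1$, such that
\begin{itemize}
\item $y_0$ is complete to $A$,
\item $y_1,\dots,y_{m-1}$ are anticomplete to $A$, and
\item $y_m$ has a neighbor $c\in A$ and a non-neighbor $d\in A$.
\end{itemize}
The next lemma holds in every connected graph. It is a variant of the closure argument used to find splits in \cite{Cu}.

\begin{lemma}\label{lem:split}
Let $I$ be an independent set in a connected graph $G$, and let $A$ be the set of all vertices complete to $I$. Suppose that $|I|,|A|\ge2$. Then one of the following holds.
\begin{enumerate}[(i)]
\item $G$ has a split $(X,Y)$ such that $I\subseteq Y$ and $A$ is the frontier of $X$.
\item There is an ear for $(I,A)$ in which either $y_0\in I$, or $y_1,\dots,y_m$ are anticomplete to $I$.
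\end{enumerate}
\end{lemma}
\begin{proof}
For $x\in I$, let $Y_x$ be the union of the components of $G-N[x]$ that meet $I$. Put $Y=\bigcup_xY_x$ and $X=V(G)-Y$. Then $I\subseteq Y$ and $A\subseteq X$. A vertex with a neighbor in $I$ and a non-neighbor $x\in I$ lies in $Y_x$. So $X-A$ is anticomplete to $I$, and hence to every $Y_x$. If each vertex of $Y$ is complete or anticomplete to $A$, then (i) holds.

Otherwise, for some $x\in I$, there is a path $p_0\dots p_k$ in $G-N[x]$ from $I$ to a vertex with both a neighbor and a non-neighbor in $A$. Take a shortest such path. Then $p_2,\dots,p_k$ are anticomplete to $I$, and each of $p_0,\dots,p_{k-1}$ is complete or anticomplete to $A$. The subpath starting at the last vertex complete to $A$ gives (ii).
\end{proof}

An ear has a {\em basic system}. Start with the induced path $xdy_0\dots y_m$ and all its subpaths, and add $c$ with target $y_m$. Any $w$ that induces an extension of this system satisfies
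\begin{equation}\label{eq:ear}
w(xd)+w(dy_0)+w(y_0\dots y_m)\le w(xc)+w(cy_m).
\end{equation}
If $m\ge2$, then $y_{m-1}y_mc$ is chosen as well, and so is no longer than $y_{m-1}\dots y_0c$. Adding this inequality to \eqref{eq:ear} and dropping the positive term $2w(y_{m-1}y_m)$ gives
\begin{equation}\label{eq:long}
w(xd)+w(y_0d)<w(xc)+w(y_0c).
\end{equation}

\begin{lemma}\label{lem:long}
Consider an ear with $m\ge2$ in an NM graph. No two common neighbors of $c$ and $d$ extend $\{x,y_0\}$ to an independent set of size four.
\end{lemma}
\begin{proof}
Otherwise add them to the basic system as a $(c,d)$-pair. Then $w(xc)\le w(xd)$ and $w(y_0c)\le w(y_0d)$, contrary to \eqref{eq:long}.
\end{proof}

Ears with $m=1$ need more work.

\begin{lemma}\label{lem:short}
In an NM graph, let $I$ be an independent set with $|I|\ge10$, and let $A$ be complete to $I$. Suppose that a vertex $y$ has a neighbor $b$ and a non-neighbor $x$ in $I$, and a neighbor $c$ and a non-neighbor $d$ in $A$. Then:
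\begin{enumerate}[(i)]
\item $N(y)\cap A$ is a clique.
\item If $y$ has at least three neighbors in $I$ and $c,d$ are nonadjacent, then $\{c,d\}$ is the only nonadjacent pair in $A$.
\item $d$ is the only non-neighbor of $y$ in $A$.
\end{enumerate}
In particular, $\alpha(A)\le2$.
\end{lemma}
\begin{proof}
All pairs added in this proof are taken from $I$. The vertex $x$ and the path $by$ form an ear. If a $(c,d)$-pair is added to an extension of its basic system, then $w(xc)\le w(xd)$, and \eqref{eq:ear} gives
\begin{equation}\label{eq:short}
w(cy)\ge w(bd)+w(by).
\end{equation}

(i) Suppose that $c,c'\in N(y)\cap A$ are nonadjacent. Add $c'$ to the basic system with target $y$, so that $cyc'$ is chosen. Then add a $(c,d)$-pair and a $(c',d)$-pair. Now \eqref{eq:short} holds for both $c$ and $c'$, and $w(bc),w(bc')\le w(bd)$. Hence $w(cyc')>w(cbc')$, a contradiction.

(ii) Let $\{a,a'\}$ be another nonadjacent pair in $A$, with $a'\notin\{c,d\}$. Start with the induced path $dxcy$. Add $b$, then $a$ if it is not yet present, and then $a'$ with target $b$. The paths $dxcy$ and $aba'$ are chosen. Add a $(y,a')$-pair, using two more neighbors of $y$. Then add a $(d,a)$-pair, an $(a,d)$-pair and an $(a',c)$-pair, omitting the first two if $a=d$. We have used at most ten vertices of $I$, and
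\begin{align*}
w(xd)+w(xc)+w(cy)&\le w(bd)+w(by)\le w(ba)+w(ba')\\
&\le w(xa)+w(xa')\le w(xd)+w(xc).
\end{align*}
This contradicts $w(cy)>0$.

(iii) Let $d'\in A$ be another non-neighbor of $y$. It suffices to extend the basic system so that $P(y,d')$ begins with the edge $yc$. Indeed, after adding a $(c,d)$-pair and a $(d',d)$-pair we then have
\[ w(cy)<w(P(y,d'))\le w(by)+w(bd')\le w(by)+w(bd), \]
contrary to \eqref{eq:short}.

If $c$ is adjacent to one of $d,d'$, we may call that one $d'$, and add it with target $c$. Otherwise (ii) shows that $y$ has at most two neighbors in $I$, so it has a non-neighbor $x'\in I-x$. Add $x'$ with target $c$, and then $d'$ with target $x'$. This gives $P(y,d')=ycx'd'$.
\end{proof}

\begin{lemma}\label{lem:nested}
Let $(C,I,\{d\})$ be a frame in an NM graph, with $|I|\ge10$. If two vertices of $C$ are complete to $I$, then so is every vertex of $C$ with at least three neighbors in $I$.
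\end{lemma}
\begin{proof}
Let $z_0$ be a counterexample, and let $z_0\dots z_\ell c$ be a shortest path in $C$ from $z_0$ to a vertex complete to $I$. Let $c'\neq c$ be another vertex of $C$ complete to $I$. Lemma~\ref{lem:short}(ii), with $A=\{c,c',d\}$, shows that $z_\ell$ has at most two neighbors in $I$. Put $I'=I-N(z_\ell)$. Then $|I'|\ge8$, and $z_0$ has a neighbor in $I'$. Let $j<\ell$ be the largest index such that $z_j$ has a neighbor $b\in I'$.

If $z_j$ has a non-neighbor $x\in I'$, then $x$ and $bz_j\dots z_\ell$ form an ear for $(I,\{c,d\})$ with $m\ge2$, contrary to Lemma~\ref{lem:long}. So $z_j$ is complete to $I'$. It therefore has a non-neighbor $x\in I-I'$, and $x$ is adjacent to $z_\ell$. Take a shortest path from $x$ to $z_j$ through $z_{j+1},\dots,z_\ell$. Together with $d$ and three vertices of $I'$, it induces a subdivision of $\Theta_{2,2,2,3}$, which is impossible.
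\end{proof}

The remaining lemmas concern separators. Given a nonnegative weighting $\mu$ of the vertices with total at most $1$, call a set {\em heavy} if its weight exceeds $1/2$. Any two heavy sets intersect.

\begin{lemma}\label{lem:dominate}
There is a constant $q$ such that for every NM graph and every $\mu$ there is a set $Q$ of at most $q$ vertices for which $N[Q]$ meets all heavy connected sets.
\end{lemma}
\begin{proof}
Put $n=11\cdot208^2$. We first show that if $C$ and $D$ are anticomplete connected sets, then $S=N(C)\cap N(D)$ is contained in $N[Q']$ for some $Q'$ of size at most $n+2^n$.

Start with $Q'=\emptyset$. In step $i$, choose $x_i\in S-N[Q']$ and put it in $Q'$. Moreover, for every $J\subseteq\{x_1,\dots,x_i\}$ that contains $x_i$ and has a common neighbor in $C$, put one such neighbor $c_J$ in $Q'$. It suffices to show that this cannot continue for $n$ steps.

If it does, then $(C,\{x_1,\dots,x_n\},D)$ is a frame. Two applications of Lemma~\ref{lem:fraction} give $c\in C$ and $d\in D$ that are both adjacent to eleven of the $x_i$. Call these $u_1,\dots,u_{11}$, in the order of their choice, and let $I=\{u_1,\dots,u_{10}\}$. Both $c$ and $c_I$ are complete to $I$, and they are distinct because $c_I$ is not adjacent to $u_{11}$. But $c_{\{u_1,u_2,u_3\}}$ has exactly three neighbors in $I$, contrary to Lemma~\ref{lem:nested}.

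We finish with the standard argument of growing a connected set. We may assume that $G$ has a heavy component. List its vertices $v_1,v_2,\dots$ so that each $C_i=\{v_1,\dots,v_i\}$ is connected. Let $i$ be the least index such that $G-N[C_i]$ has no heavy component. If $i=1$ we are done. Otherwise let $D$ be the heavy component of $G-N[C_{i-1}]$. Then $N(D)\subseteq N(C_{i-1})$, so $N(D)\subseteq N[Q']$ with $Q'$ as above. A heavy connected set that avoids $N(D)$ lies in $D$, and so meets $N[v_i]$ by the choice of $i$. Take $Q=Q'\cup\{v_i\}$.
\end{proof}

We need two facts about graphs with no induced $K_{3,10}$. First, for a vertex set $W$, let $W^*$ be the set of vertices that have ten pairwise nonadjacent neighbors in $W$. Then
\begin{equation}\label{eq:star}
\alpha(W^*)\le 2\binom{|W|}{10}.
\end{equation}
Second, for each $n$ there is $M(n)$ such that any $n$ independent sets of size at least $M(n)$ have distinct, pairwise nonadjacent representatives. To see this, pass to disjoint subsets and apply the bipartite Ramsey theorem to each two of them. We get subsets of size ten that are pairwise complete or anticomplete, and no two can be complete.

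A set $Z$ {\em separates} $u$ and $v$ if they lie in different components of $G-Z$.

\begin{lemma}\label{lem:separate}
There is a constant $k_0$ with the following property. In an NM graph with no induced $K_{3,10}$, any two nonadjacent vertices $u,v$ are separated by a set $Z$ with
\[ \alpha(Z)\le\alpha(N(u)\cap N(v))+k_0. \]
\end{lemma}
\begin{proof}
Put $n_2=10+3\cdot208$, $n_1=10+208n_2$, $n=208n_1$, $M=M(n)$ and $k_0=M+2\binom{nM}{10}$. Suppose that no such $Z$ exists.

We construct independent sets $I_1,\dots,I_n\subseteq N(u)-N(v)$ of size $M$. Given the first $j-1$ of them, let $W_j$ be their union, and let $D_j$ be the component of $G-(N[u]\cup W_j^*)$ containing $v$. The set $N(D_j)$ separates $u$ and $v$ and is contained in $N(u)\cup W_j^*$. By \eqref{eq:star} and our assumption, it contains an independent set $I_j\subseteq N(u)-N(v)$ of size $M$.

Choose distinct, pairwise nonadjacent vertices $x_j\in I_j$. Since $D_1\supseteq D_2\supseteq\cdots$, each $(D_j,\{x_j,\dots,x_n\},\{u\})$ is a frame. Also, no vertex of $D_j$ has ten neighbors among $x_1,\dots,x_{j-1}$.

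We now apply Lemma~\ref{lem:fraction} three times. It first gives $c_1\in D_1$ complete to a set $J_1$ of $n_1$ of the $x_i$. Remove the first ten members of $J_1$, and let $x_j$ be the first remaining one. The lemma gives $c_2\in D_j$ complete to a set $J_2$ of $n_2$ remaining members. Here $c_2\ne c_1$, since $c_2$ is not complete to the ten removed vertices. Repeating this step with $J_2$, we find $c_3\in D_1$ that has at least three neighbors in $J_2$ and is not complete to its first ten members. This contradicts Lemma~\ref{lem:nested} for the frame $(D_1,J_2,\{u\})$.
\end{proof}

\begin{lemma}\label{lem:many}
There are constants $h,k$ such that in an NM graph with no induced $K_{3,10}$, every independent set of size $h$ contains two vertices that are separated by a set $Z$ with $\alpha(Z)\le k$.
\end{lemma}
\begin{proof}
Choose $h$ with $7\binom h2^2<\binom h5$, and put $k=k_0+2\binom h{10}+M\big(\binom h2\big)$. Let $U$ be a counterexample. By Lemma~\ref{lem:separate} and \eqref{eq:star}, every two vertices $u,v\in U$ have $M\big(\binom h2\big)$ pairwise nonadjacent common neighbors outside $U^*$. So we can choose distinct, pairwise nonadjacent common neighbors $b_{uv}\notin U^*$.

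Each $b_{uv}$ has at most seven neighbors in $U-\{u,v\}$. Hence at most $7\binom h2^2$ five-element subsets of $U$ contain some $u,v$ together with a third neighbor of $b_{uv}$. Any other five-element subset, with its vertices $b_{uv}$, induces $K_5$ with every edge subdivided once. That graph contains an induced $\Theta_{4,4,4}$, which is a subdivision of $\Theta_{3,3,4}$.
\end{proof}

The last lemma is standard (compare \cite{CHLS}), and we include its short proof.

\begin{lemma}\label{lem:bags}
Suppose that for every $\mu$ there is a set $Z$ with $\alpha(Z)<s$ that meets all heavy connected sets of $G$. Then $G$ has tree-independence number at most $5s$.
\end{lemma}
\begin{proof}
We show by induction on $|C|$ that if $C$ is connected and $S=N(C)$ has $\alpha(S)\le4s$, then $N[C]$ has a tree decomposition with bags of independence number at most $5s$, one of which contains $S$. The lemma follows by applying this to the components of $G$.

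Let $W$ be a maximum independent subset of $S$. Take $Z$ for the uniform probability weighting on $W$, or $Z=\emptyset$ if $W$ is empty, and add a vertex of $C$ to $Z$. Let $C'$ be a component of $C-Z$, contained in the component $F$ of $G-Z$. Any independent subset of $S\cap F$ can be enlarged by $W-(F\cup Z)$. So
\[ \alpha(S\cap F)\le|W\cap F|+|W\cap Z|\le3s. \]
Since $N(C')\subseteq Z\cup(S\cap F)$, induction applies to $C'$. Attach the resulting decompositions to the bag $S\cup(Z\cap C)$, which contains every $N(C')$.
\end{proof}

\section{Proof of the Main Results}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
(i) Let $I$ be the larger side of an induced $K_{3,10}$, and let $A$ be the set of all vertices complete to $I$. Then $\alpha(A)\ge3$. Suppose that $G$ has no split, and take the ear given by Lemma~\ref{lem:split}.

Assume first that $y_0$ has two neighbors in $I$. Then $y_0\notin I$, so $y_m$ is anticomplete to $I$. Add these two neighbors to the basic system as a $(c,y_0)$-pair, and add two further vertices of $I$ as a $(c,d)$-pair. We obtain $w(cy_m)\le w(y_0\dots y_m)$ and $w(xc)\le w(xd)$. By \eqref{eq:ear}, $w(dy_0)\le0$, a contradiction.

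So $y_0$ has at most one neighbor in $I$. The set $(I-N(y_0))\cup\{y_0\}$ is then independent, is complete to $A$, contains $x$ and $y_0$, and has at least ten vertices. If $m\ge2$ this contradicts Lemma~\ref{lem:long}. If $m=1$ it contradicts Lemma~\ref{lem:short}, as $\alpha(A)\ge3$.

(ii) Fix a weighting $\mu$. Call a vertex $v$ {\em peripheral} if there is a set $Z_v\not\ni v$ with $\alpha(Z_v)\le k$ such that the component of $G-Z_v$ containing $v$ is not heavy. Let $U$ be the set of the other vertices. If a set $Z$ with $\alpha(Z)\le k$ separated two vertices of $U$, then $G-Z$ would have two heavy components. By Lemma~\ref{lem:many}, $\alpha(U)<h$.

Apply Lemma~\ref{lem:dominate} to $G-U$ and the restriction of $\mu$. It gives a set $Q$ of at most $q$ peripheral vertices. Put
\[ Z=U\cup\bigcup_{v\in Q}Z_v. \]
A heavy connected set that avoids $Z$ must meet $N[v]$ for some $v\in Q$. It then lies in the component of $G-Z_v$ containing $v$, which is not heavy. So $Z$ meets all heavy connected sets, and $\alpha(Z)<h+qk$. Lemma~\ref{lem:bags} completes the proof with $K=5(h+qk)$.
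\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:width}]
Put $\omega=\omega(G)$. The pieces in Theorem~\ref{thm:main} are induced subgraphs of $G$. By Ramsey's theorem their bags have at most $\binom{\omega+K}{K}\le(\omega+1)^K$ vertices. Rank-width is at most treewidth plus one \cite{O}, and the rank-width of a $1$-join is the larger of the rank-widths of its two parts \cite{HOSG}. This gives the first claim. The same bound on the bags shows that graphs of tree-independence number at most $K$ are polynomially $\chi$-bounded. The closure of a polynomially $\chi$-bounded class under $1$-joins is again polynomially $\chi$-bounded \cite{KKOS}.
\end{proof}

For the next proof, recall that a $1$-join of distance-hereditary graphs is distance-hereditary \cite{HM}.

\begin{proof}[Proof of Theorem~\ref{thm:trianglefree}]
Distance-hereditary graphs are NM. The last assertion follows from the first, from Theorem~\ref{thm:dichotomy}(ii), and from the bound on bags just given. So let $G$ be a $2$-connected triangle-free NM graph containing $K_{2,5}$. In every split of $G$, both frontiers are independent and have at least two vertices.

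Call an ordered split $(X,Y)$ {\em good} if the frontier $A$ of $X$ either has at least three vertices, or consists of two vertices that have at least two common neighbors in $X$ or at least five in $G$.

Apply Lemma~\ref{lem:split} to the larger side $I$ of a $K_{2,5}$. Since $G$ is triangle-free, an ear would have $m\ge2$, and $y_0$ would have no neighbor in $I$. Lemma~\ref{lem:long} excludes this. We thus obtain a split with one frontier containing $I$, and it is good in both orders. It therefore suffices to prove the following by induction on $|Y|$:
\begin{center}
if $(X,Y)$ is good and $v\in A$, then $Y\cup\{v\}$ is distance-hereditary.
\end{center}

Partition $Y$ into sets $Y_1,\dots,Y_s$, each a singleton or a side of a split of $G$, with $s\ge2$ as small as possible. Choose $u_i$ in the frontier of $Y_i$, and let $Q=\{v,u_1,\dots,u_s\}$. Between any two of $X,Y_1,\dots,Y_s$, the frontiers are complete or anticomplete according to the adjacency in $Q$. In particular, $Q$ is connected. Also, $Q$ has no split, since otherwise we could merge the sets $Y_i$ on the side not containing $v$.

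Suppose that $s=2$, so that $Q$ is a path on three vertices. We claim that if $|Y_1|\ge2$, then $(V(G)-Y_1,Y_1)$ is good. If $u_1$ is adjacent to $v$, then the frontier of $V(G)-Y_1$ contains $A$, and goodness is inherited from $(X,Y)$. Otherwise this frontier is the frontier of $Y_2$, which is complete to $A$, and so has two common neighbors outside $Y_1$. The same holds for $Y_2$. By induction, $Y\cup\{v\}$ is obtained from $Q$ by $1$-joins with distance-hereditary graphs, as required.

It remains to exclude $s\ge3$. In this case $Q$ is $2$-connected, since a cut vertex would give a split. When $A=\{v,v'\}$ we use the following observation. Suppose that a neighborly system on a subset of $Q\cup\{v'\}$ includes $v'$ and at most three neighbors of $v$, and that it chooses a path $cvd$. By goodness we can add a $(v',v)$-pair, and this pair is anticomplete to $d$. It gives the first of the inequalities
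\begin{equation}\label{eq:twins}
w(dv')\le w(dv),\qquad w(cv)\le w(cv').
\end{equation}
The second then follows from $w(cvd)\le w(cv'd)$.

\smallskip\noindent
{\it Case 1: $v$ lies on no $4$-cycle of $Q$.} A shortest cycle of $Q$ through $v$ is induced, and has the form $vcy_1\dots y_\ell dv$ with $\ell\ge2$. If $|A|\ge3$, then this cycle and two more vertices of $A$ induce a subdivision of $\Theta_{2,2,2,3}$. So $A=\{v,v'\}$.

Give the edges $vc$ and $cy_1$ length $1$, give the other edges of the cycle a common small length, and perturb to remove ties. The shortest paths form a neighborly system containing $cvd$, $cy_1y_2$ and $vdy_\ell\dots y_1$. Add $v'$ with target $c$, so that $v'cy_1y_2$ is chosen. Then
\[ w(vdy_\ell\dots y_1)\le w(vcy_1),\qquad w(v'cy_1y_2)\le w(v'dy_\ell\dots y_2). \]
Their sum gives $w(dv)+w(cv')<w(cv)+w(dv')$, contrary to \eqref{eq:twins}.

\smallskip\noindent
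{\it Case 2: $v$ lies on a $4$-cycle of $Q$.} Apply Lemma~\ref{lem:split} in $Q$, with $I$ consisting of $v$ and the opposite vertex of this cycle. We obtain an ear with $m\ge2$. If $y_0\in I$, then $I=\{x,y_0\}$. Otherwise the whole path $y_0\dots y_m$ is anticomplete to $I$, and we may take $x=v$. So in either case $\{x,y_0\}=\{v,e\}$ for some vertex $e$. If $|A|\ge3$, then two more vertices of $A$ contradict Lemma~\ref{lem:long}. So $A=\{v,v'\}$.

In the basic system, $P(d,c)=dy_0c$ is not a proper subpath of a chosen path. We may therefore replace it by $dvc$, and \eqref{eq:long} still holds. Add $v'$ with target $c$, so that $ecv'$ is chosen. By \eqref{eq:twins},
\[ w(ec)+w(cv)\le w(ec)+w(cv')\le w(ed)+w(dv')\le w(ed)+w(dv). \]
This contradicts \eqref{eq:long}.
\end{proof}

We end with the absence of a finite list of obstructions.

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
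For odd $n\ge7$, let $G_n$ be the complement of the disjoint union of a cycle $v_1\dots v_n$ and a clique on a set $S$ of five vertices. We show that $G_n$ is not NM, while every $G_n-v_i$ is.

This implies the theorem. Induced paths in $G_n$ have at most four vertices, so an induced subdivision in $G_n$ of a member of a finite family $\mathcal F$ has bounded size. For large $n$ it avoids some $v_i$, and so lies in an NM graph.

Fix $s\in S$ and put $z=v_{n-1}$. On $\{v_1,\dots,v_n,s\}$ choose the path $v_2v_4v_1v_3$ with its subpaths, the paths $v_iv_2v_{i+1}$ for odd $i$ with $5\le i\le n-2$, and the path $zv_3v_n$. Join all other nonadjacent pairs through $s$. Add a $(z,v_4)$-pair and a $(z,v_1)$-pair from $S$, so that $w(sz)\le w(sv_4)$ and $w(sz)\le w(sv_1)$.

For even $i$ with $4\le i\le n-3$ we have $w(v_isv_{i+1})\le w(v_iv_2v_{i+1})$ and $w(v_{i+1}v_2v_{i+2})\le w(v_{i+1}sv_{i+2})$. Summing all of these gives
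\[ w(v_2z)-w(sz)\le w(v_2v_4)-w(sv_4), \]
and so $w(v_2z)\le w(v_2v_4)$. In the same way, the chosen paths $v_1sv_n$ and $v_nv_3z$ give $w(v_3z)\le w(v_3v_1)$. Thus $v_2zv_3$ is shorter than $v_2v_4v_1v_3$, and $G_n$ is not NM.

Now consider any neighborly system in $G_n-v_n$, and let $H$ be the path $v_1\dots v_{n-1}$ in the complement. A chosen path of length three has the form $v_{i+1}v_{i+3}v_iv_{i+2}$. Call the corresponding subpath $v_iv_{i+1}v_{i+2}v_{i+3}$ of $H$ {\em special}. A special subpath determines the chosen path between the ends of each of its three edges. Two special subpaths with a common edge would determine different paths, so special subpaths are edge-disjoint.

Delete the two middle vertices of every special subpath, and let $T$ be a component of what remains of $H$. Define $\delta_T$ on pairs of distinct vertices as follows:
\begin{itemize}
\item within a component of $H-T$, it is $0$ or $2$ according as the distance in $H$ is even or odd;
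\item within $T$, and within $S$, it is $2$ on the pairs that are nonadjacent in $G_n$;
\item on all other pairs it is $1$.
\end{itemize}
This is a pseudometric, because vertices at distance $0$ have equal distances to all others, and the remaining distances are $1$ or $2$.

The $\delta_T$-length of every chosen path equals the $\delta_T$-distance between its ends. Indeed, a path of length two whose ends both lie in $T$, in $S$, or in one component of $H-T$ gives $1+1=2$ or $0+2=2$. Any other path of length two joins the ends of an edge of $H$ leaving $T$. That is an end edge of a special subpath, and the path gives $1+0=1$. A path of length three gives $1+1+0=2$ if it meets $T$, and $0+2+0=2$ if it does not.

The sum $\delta=\sum_T\delta_T$ has the same property. It is a metric: if $j\ge i+2$, then some $T$ meets $v_i\dots v_j$, and for this $T$ we have $\delta_T(v_i,v_j)>0$. Hence the restriction of $\delta$ to the edges induces the system.
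\end{proof}

\section{Open Questions}
Like the structure theorem of \cite{CCL}, Theorem~\ref{thm:main} gives a necessary condition and not an exact characterization. Theorem~\ref{thm:infinite} rules out one natural form of such a characterization, but leaves room for an algorithmic one.

\begin{open}
Can neighborly metrizability be decided in polynomial time?
\end{open}

Our constant $K$ comes from Ramsey arguments and is very large.

\begin{open}
What is the least $K$ for which Theorem~\ref{thm:main} holds?
\end{open}

By Corollary~\ref{cor:width}, an NM graph of large rank-width has a large clique. Proper interval graphs may be the only reason for large rank-width.

\begin{open}
Let $H$ be a proper interval graph. Do the NM graphs with no induced copy of $H$ have bounded rank-width?
\end{open}

\appendix
\section{Certificates of non-metrizability}
We prove Lemma~\ref{lem:zoo}. In each case we describe a neighborly system, assume that $w$ induces it, and reach a contradiction. Family (a) generalizes Graph 6 of \cite{CCL}, family (b) generalizes Graph 15, and family (c) generalizes Graphs 1 and 14. The corresponding inequalities are modeled on the certificates given there.

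\medskip\noindent
{\bf (a)} Let $x$ be the extra vertex, and orient $Z$. Take three sectors of length at least $2$, in cyclic order, the first having length at least $3$. Let $u_i$ be the first vertex of the $i$th of them, and $m_i$ its last internal vertex. Let $F_i$ be the arc from $u_i$ to $m_i$, and $L_i$ the arc from $m_i$ to $u_{i+1}$, with indices modulo $3$. The arc $F_1$ has at least two edges. Let $e$ be its last edge.

Choose auxiliary positive lengths so that each $F_i$ has length $2$, each $L_i$ has length $1$, and $e$ has length $1/4$, and perturb them to remove ties. The shortest paths form a neighborly system in $Z$ that contains the arcs
\[ eL_1F_2L_2,\qquad L_2F_3L_3,\qquad L_3F_1L_1. \]
For $u\in Z$, let $P(u,x)$ go backwards along $Z$ to the first neighbor of $x$, possibly $u$ itself, and then step to $x$. The part in $Z$ lies in some $F_i$ or $L_i$, so this is a neighborly system.

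Put $f=\sum w(F_i)$ and $l=\sum w(L_i)$. The path $P(m_i,x)$ gives
\[ w(F_i)+w(u_ix)\le w(L_i)+w(u_{i+1}x), \]
and so $f\le l$. Each of the three displayed arcs has weight at most $(f+l)/2$. Summing gives $l+2w(e)\le f$. Hence $w(e)\le0$.

\medskip\noindent
{\bf (b)} First contract $\ell_1t$. Take any neighborly system in $L$ and add the $\ell_i$ with targets in $L$, so that no $\ell_i$ is internal to a chosen path. Do the same on the other side. For $u$ on the left and $v$ on the right, let $P(u,v)$ consist of $P(u,\ell_j)$, the edge $\ell_jr_j$ and $P(r_j,v)$, where $j$ is chosen as follows, with indices modulo $3$:
\begin{itemize}
\item index $j$ is used for $(\ell_j,r_j)$, $(\ell_j,r_{j+1})$ and $(\ell_{j+1},r_j)$, and for all pairs in $\{\ell_j\}\times R$ and $L\times\{r_j\}$;
\item index $1$ is used for all pairs in $L\times R$.
\end{itemize}
A subpath with ends on opposite sides receives the same index, so this is a neighborly system. Lift it by Lemma~\ref{lem:lift}.

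Let $\beta_j$, $\lambda_j$ and $\rho_j$ be the weights of $P(\ell_j,r_j)$, $P(\ell_j,\ell_{j+1})$ and $P(r_j,r_{j+1})$. The paths $P(\ell_j,r_{j+1})$ and $P(r_j,\ell_{j+1})$ give
\[ \beta_j+\rho_j\le\lambda_j+\beta_{j+1},\qquad \beta_j+\lambda_j\le\rho_j+\beta_{j+1}. \]
The path $P(r_3,t)$ extends $P(r_3,\ell_1)$, so for $j=3$ the second inequality improves to
\[ \beta_3+\lambda_3+w(\ell_1t)\le\rho_3+\beta_1-w(\ell_1t). \]
The sum of the six inequalities gives $w(\ell_1t)\le0$.

\medskip\noindent
{\bf (c)} Let $k$ be the given non-cut vertex and $x_1$ its private neighbor. Label the rest of $I$ so that $12|34$ crosses in $C$ and $13|24$ crosses in $D$. The edge $kx_1$ lies in no triangle. Contracting it into $x_1$ gives a frame $(C-k,I,D)$.

In this frame, take neighborly systems on $(C-k)\cup I$ and on $D\cup I$ in which no vertex of $I$ is internal to a path. They are obtained by adding the vertices of $I$ with targets outside $I$. Combine them, using the first system for the pairs $x_1x_2$ and $x_3x_4$, and the second for the other pairs in $I$. For $u\in C-k$ and $v\in D$, concatenate $P(u,x_2)$ and $P(x_2,v)$. This is a neighborly system, and we lift it by Lemma~\ref{lem:lift}.

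The paths $P(x_1,x_2)$ and $P(x_3,x_4)$ run through $C$, and so meet at some $z\in C-k$. The path $P(k,x_3)$ begins with $kx_1$ and continues through $D$, so it meets $P(x_2,x_4)$ at some $z'\in D$. Cut these four paths at $z$ and $z'$. The pieces can be reassembled into walks from $x_1$ to $x_2$ and from $x_3$ to $x_4$ through $z'$, and walks from $k$ to $x_3$ and from $x_2$ to $x_4$ through $z$. Two copies of the edge $kx_1$ are left over. Each walk is at least as long as the chosen path with the same ends, so $w(kx_1)\le0$.

\medskip\noindent
{\bf (d)} Let the clique be $\{k_1,\dots,k_4\}$ and let the four paths be $dx_ik_i$. For distinct $i,j$ choose
\[ P(x_i,x_j)=x_idx_j,\qquad P(d,k_i)=dx_ik_i,\qquad P(x_i,k_j)=x_ik_ik_j, \]
with the following six exceptions:
\[ dx_2k_2k_1,\quad x_3dx_2k_2k_1,\quad x_1dx_2k_2,\quad x_3dx_2k_2,\quad x_4dx_3k_3,\quad x_2dx_4k_4. \]
Every subpath of a listed path is listed or is an edge. Write $a_i=w(dx_i)$, $b_i=w(x_ik_i)$ and $c_{ij}=w(k_ik_j)$. Then
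\begin{align*}
a_1+a_2+b_2&\le b_1+c_{12}, & b_1+c_{13}&\le a_1+a_3+b_3,\\
a_4+a_3+b_3&\le b_4+c_{34}, & b_3+c_{34}&\le a_3+a_4+b_4,\\
a_2+a_4+b_4&\le b_2+c_{24}, & b_4+c_{24}&\le a_4+a_2+b_2,\\
a_3+a_2+b_2+c_{12}&\le b_3+c_{13}.
\end{align*}
Their sum gives $a_2\le0$. \qed

\end{document}
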